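# A Lower Bound of 23/14 for Online Unit Clustering on the Line

Claude

*Autonomous unpublished manuscript*

## Abstract

In Online Unit Clustering, points of the real line arrive one at a time and must be assigned irrevocably to clusters of diameter at most 1, using as few clusters as possible. Since 2015, the optimal deterministic competitive ratio has been known to lie between 13/8 and 5/3. Ehmsen and Larsen conjectured that it is 13/8 or 18/11.

We prove a lower bound of 23/14 ≈ 1.6429, which excludes both conjectured values. It holds even if the algorithm is allowed an additive constant. The adversary starts up to three small instances at chosen distances and plays in the gaps between them. We give its entire strategy, with an offline solution for every outcome, in a form that can be checked by hand.

## 1 Introduction

Online Unit Clustering was introduced by Chan and Zarrabi-Zadeh [2] as a relaxation of the unit covering problem of Charikar et al. [3]. Each arriving point must be added to an existing cluster or placed in a new one. Clusters cannot be merged, points cannot be reassigned, and no cluster may have diameter greater than 1. An algorithm is *$c$-competitive* if, for some constant $b$, it uses at most $c\cdot\mathrm{OPT}+b$ clusters on every input. Here OPT is the least number of closed unit intervals that cover the input.

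**Bounds for Online Unit Clustering.** A two-step strategy gives a lower bound of 3/2 [2]. Present the points 0 and 1. An algorithm that separates them uses two clusters where one suffices. An algorithm that joins them uses three clusters after the further points −1 and 2, where two suffice.

Epstein and van Stee [6] raised the lower bound to 8/5 and gave a 7/4-competitive algorithm. Ehmsen and Larsen [5] improved the upper bound to 5/3. They singled out 13/8 and 18/11, the only fractions strictly between 8/5 and 5/3 with numerator at most 20, and conjectured that one of these may be the optimal ratio (see the account in [7, Section 3]). Kawahara and Kobayashi [7] then proved a lower bound of 13/8. For randomized algorithms the best known lower bound is 3/2 [6]. For higher dimensions, see Dumitrescu and Tóth [4].

We show that no deterministic algorithm has a competitive ratio below 23/14. Since $23/14>18/11>13/8$, the conjecture is false. We do not determine the optimal ratio, but the gap to the upper bound shrinks from 1/24 to 1/42.

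| | [2] | [6] | [5] | [7] | This paper |
|---|---|---|---|---|---|
| Upper bound | 2 | 7/4 | 5/3 | | |
| Lower bound | 3/2 | 8/5 | | 13/8 | **23/14** |

*Table 1: Bounds for deterministic algorithms on the line.*

**Strategies as certificates.** A lower bound of this kind is certified by a decision tree with an offline solution at every leaf. Repeated subtrees need to be recorded only once, as in the certificates of Böhm and Simon [1] for online bin stretching. Our repeated subtrees become four lemmas, which we apply up to translation and reflection.

Two local moves come from earlier lower bounds. The opening in Lemma 1 follows those of [6, 7], except that its last test uses a pair of points at distance 1/2. The move in Lemma 3 appears in [7].

The strategy of [7] grows a single instance outwards. Ours starts another instance at a distance, observes the algorithm's response, and only then chooses the points in the gap. It also leaves parts of the input unfinished until it knows which offline solution it will use.

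Section 2 defines the game and our method of counting. Section 3 constructs the strategy, and Section 4 derives the lower bound.

## 2 Unit clustering as a two-player game

A cluster $C$ *reaches* a point $x$ if $C\cup\{x\}$ has diameter at most 1, that is, if
$$\max C-1\le x\le \min C+1.$$

**Definition 1.** The *unit clustering game* $\mathrm{UCG}(\rho)$ is played in rounds. In each round, Adversary presents a real number $x$. Algorithm either adds $x$ to a cluster that reaches it or opens the cluster $\{x\}$. Adversary wins if, after some round, the number of clusters is at least $\rho\cdot\mathrm{OPT}$.

We make no assumption on how Algorithm plays. In particular, it may open a cluster when an existing one is available.

A *window* is a closed interval of length 1. We bound OPT by listing windows that cover all the points.

**Definition 2.** A *part* consists of a set of clusters and a list of windows. It has *type* $(a,b)$ if it has at least $a$ clusters and exactly $b$ windows, and we then credit it with the *score*
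$$14a-23b.$$
A *block* is a part whose windows cover the points of its own clusters.

Suppose that the clusters are divided into parts whose windows together cover all presented points. If the scores have a non-negative sum, then Adversary has won $\mathrm{UCG}(23/14)$. We use the following scores.

| Type | (1,1) | (2,1) | (3,2) | (5,3) | (6,3) | (7,4) |
|---|---|---|---|---|---|---|
| Score | −9 | 5 | −4 | 1 | 15 | 6 |

In the tight lines of play, four parts of type $(5,3)$ pay for one part of type $(3,2)$.

### 2.1 Notation

**Windows.** We write $\langle t_1,\dots,t_k\rangle$ for the list of windows $[t_1,t_1+1],\dots,[t_k,t_k+1]$.

**Moves.** Adversary *forces* $x$ if it presents $x$ when no cluster reaches it. Algorithm must then open $\{x\}$. Adversary *tests* $x$ if it presents $x$ when exactly one cluster reaches it. Then $x$ either *joins* that cluster or is *new*. Each use of these words can be checked with the inequality above. Note that a cluster of diameter 1 reaches only the points between its endpoints.

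## 3 Constructing the strategy

All statements in this section also hold after reflecting the line.

### 3.1 The opening

**Definition 3.** A *chain at $y$* consists of the four clusters
$$\{y\},\qquad \{y+1\},\qquad \{y+2,\,y+3\},\qquad \{y+4,\,y+4.5\},$$
called its *tail*, *guard*, *wall* and *head*, respectively. A cluster keeps its name when it receives more points.

**Lemma 1 (Opening at $y$).** Suppose that all points presented so far are at most $y-2$. Adversary can reach one of two outcomes, leaving the old clusters unchanged:

1. The new clusters form a block of score at least 1, and none of them reaches a point below $y-1.05$.
2. The new clusters form a chain at $y$.

*Proof.* Force $y+2$ and test $y+3$. If it is new, the window $\langle y+2\rangle$ gives a block of type $(2,1)$.

Otherwise, force $y+1$ and test $y$. If it joins $\{y+1\}$, force $y-0.05$, $y+1.5$ and $y+4$. The windows $\langle y-1,\,y+1,\,y+3\rangle$ give a block of type $(5,3)$.

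Otherwise, force $y+4$ and test $y+4.5$. If it is new, the windows $\langle y,\,y+2,\,y+4\rangle$ give a block of type $(5,3)$. If it joins $\{y+4\}$, we have a chain.

Every new point is at least $y-0.05$, which gives the claim about reach. ∎

### 3.2 Finishing a chain

The next three lemmas describe moves that Adversary can postpone until it needs them. The first turns all of a chain except its tail into a block.

**Lemma 2 (Closing a chain).** Suppose that the guard, wall and head of a chain at $y$ are unchanged, and no cluster outside the chain reaches $y+3.2$ or $y+5.5$. Adversary can extend these three clusters to a block of type $(5,3)$ whose windows include $[y+1,y+2]$.

*Proof.* Force $y+3.2$ and $y+5.5$. Use the windows $\langle y+1,\,y+3,\,y+4.5\rangle$. ∎

In the next two lemmas the chain need not be closed, and its head may have changed. We assume that **the guard is still $\{y+1\}$ and some part has the window $[y+1,y+2]$**.

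**Lemma 3 (Stretched tail).** Suppose that the tail has become $\{y-1,y\}$, and no cluster except the guard reaches a point of $(y,y+2)$. Adversary can obtain an additional part of type $(1,1)$, with the window $[y,y+1]$, so that all newly presented points are covered.

*Proof.* Present $y+0.8$ and $y+1.9$. The guard cannot take both, so at least one cluster is opened. The first point lies in $[y,y+1]$ and the second in $[y+1,y+2]$. ∎

**Definition 4.** The tail of a chain at $y$ is *free* if it is still $\{y\}$ and one of the following holds:

- **(F1)** No cluster except the tail and the guard reaches a point of $[y-0.4,\,y+2)$.
- **(F2)** There is a cluster $\{y-1\}$. No cluster except this one, the tail and the guard reaches a point of $[y-1.5,\,y+2)$. Some part has a window containing $y-1.5$.

**Lemma 4 (Free tail).** Adversary can extend a free tail to a part of score at least $-4$, so that $y$ and all newly presented points are covered.

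*Proof.* Suppose that Adversary presents a point
$$x\in\{y-0.4,\ y-0.3,\ y+0.7,\ y+0.8\},$$
and $x$ is the first new point on its side of $y$ that does not join the tail. We claim that Adversary gains a cluster after at most one further point, which lies in an existing window. There are three possibilities.

- If $x$ opens a cluster, there is nothing to do.
- If $x$ joins the guard, then $x\le y+0.8$, and Adversary forces $y+1.9$.
- If (F2) holds and $x$ joins $\{y-1\}$, then $x\ge y-0.4$, and Adversary forces $y-1.5$.

Now present $y+0.7$ and then $y-0.3$, stopping as soon as one of them does not join the tail. If this happens, the claim gives a part of type $(2,1)$ with the window $\langle y-0.3\rangle$.

If both join, the tail has diameter 1. Present $y+0.8$ and $y-0.4$, applying the claim to each. A cluster gained on one side reaches none of the points subsequently presented on the other. We obtain a part of type $(3,2)$ with the windows $\langle y-1,\,y\rangle$. ∎

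### 3.3 Playing between two openings

Lemmas 2 and 4 finish a lone chain with score at least $-3$. We now collect a score of 2 while keeping a whole chain unfinished.

**Definition 5.** A position is *prepared* if, up to reflection, it consists of a chain at some $y$ with a free tail, together with a block of score at least 2 whose points are all at most $y-1$.

**Proposition 1.** From the empty position, Adversary can either win $\mathrm{UCG}(23/14)$ or reach a prepared position.

*Proof.* Play the reflected opening at 0. If it gives a block, Adversary has won. Otherwise we have the reflected chain
$$L:\qquad \{-4.5,-4\},\quad\{-3,-2\},\quad\{-1\},\quad\{0\}.$$
Next, play the opening at 5.

**Case 1: the second opening gives a block $G$.** Its score is at least 1, and its clusters reach no point below 3.95. Force 1.6 and test 2.6.

(a) If 2.6 is new, the clusters $\{1.6\}$ and $\{2.6\}$ form a block of type $(2,1)$. Its union with $G$ has score at least 6. The tail of $L$ satisfies (F1), so the position is prepared.

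Otherwise we have the cluster $\{1.6,2.6\}$. Test 1.

(b) If 1 joins $\{0\}$, force 1.3 and 2.7. Close $L$ and apply Lemma 3 to it. Add the resulting part of type $(1,1)$ to the clusters
$$\{0,1\},\quad\{1.3\},\quad\{1.6,2.6\},\quad\{2.7\}$$
and the windows $\langle 1,2\rangle$. This gives a part of type $(5,3)$. With $G$ and the block of $L$, the total score is at least 3, and Adversary wins.

Otherwise we have the cluster $\{1\}$. Force 2.8 and test 3.8.

(c) If 3.8 is new, the clusters
$$\{0\},\quad\{1\},\quad\{1.6,2.6\},\quad\{2.8\},\quad\{3.8\}$$
form a block with the windows $\langle 0,\,1.6,\,2.8\rangle$. Close $L$. The total score is at least 3, and Adversary wins.

(d) If 3.8 joins $\{2.8\}$, force 2.7 and 3.9. The clusters
$$\{1\},\quad\{1.6,2.6\},\quad\{2.7\},\quad\{2.8,3.8\},\quad\{3.9\}$$
form a block with the windows $\langle 0.6,\,2,\,3\rangle$. Its union with $G$ has score at least 2. Among these clusters only $\{1\}$ reaches a point at or below 1.5, and 1.5 lies in the first window. Thus the tail of $L$ satisfies (F2), and the position is prepared.

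**Case 2: the second opening gives a chain.** This chain is
$$R:\qquad \{5\},\quad\{6\},\quad\{7,8\},\quad\{9,9.5\}.$$
Force 2 and test 3.

(a) If 3 is new, the clusters $\{2\}$ and $\{3\}$ form a block of type $(2,1)$. Both tails satisfy (F1). Close $R$ and apply Lemma 4 to it. The clusters outside $L$ now form a block of score at least $5+1-4=2$. The tail of $L$ still satisfies (F1), so the position is prepared.

Otherwise we have the cluster $\{2,3\}$. Test 4.

(b) If 4 joins $\{5\}$, force 1.9 and 3.5. Close $R$ and apply Lemma 3 to it. Add the resulting part of type $(1,1)$ to the clusters
$$\{1.9\},\quad\{2,3\},\quad\{3.5\},\quad\{4,5\}$$
and the windows $\langle 1,3\rangle$. This gives a part of type $(5,3)$, whose union with the block of $R$ is a block of score 2. The tail of $L$ satisfies (F1), so the position is prepared.

Otherwise we have the cluster $\{4\}$. Test 1.

(c) If 1 is new, the clusters $\{0\},\{1\},\{2,3\},\{4\},\{5\}$ form a block with the windows $\langle 0,2,4\rangle$. Close both chains. The total score is 3, and Adversary wins.

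(d) If 1 joins $\{0\}$, force 1.5. Close $L$ and apply Lemma 3 to it. Add the resulting part of type $(1,1)$ to the clusters
$$\{0,1\},\quad\{1.5\},\quad\{2,3\},\quad\{4\}$$
and the windows $\langle 1,3\rangle$. Together with the block of $L$, this is a block of score 2. The chain $R$ is unchanged, and its tail satisfies (F2) with the cluster $\{4\}$ and the window $[3,4]$. The position is prepared, this time with $R$ as its chain. ∎

### 3.4 The third opening

Finishing a prepared position immediately guarantees a score of $2+1-4=-1$. We gain the missing unit on the side of the head. Here we use the fact that the head has diameter only 1/2, so it can be tested in either direction.

**Proposition 2.** Adversary wins $\mathrm{UCG}(23/14)$ from every prepared position.

*Proof.* Choose coordinates in which the chain is
$$\{-4\},\quad\{-3\},\quad\{-2,-1\},\quad H=\{0,0.5\}.$$
All other clusters lie in $(-\infty,-5]$ and form a block of score at least 2. Play the opening at 4.5.

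If it gives a block, none of that block's clusters reaches a point below 3.45. We can therefore close the chain at $-4$ and apply Lemma 4 to it. The total score is at least $2+1+1-4=0$.

Otherwise it gives a chain with tail $T=\{4.5\}$. Close this chain. The two blocks now have total score at least 3, and the clusters outside them are
$$\{-4\},\quad\{-3\},\quad\{-2,-1\},\quad H,\quad T.$$
It suffices to obtain a score of at least $-3$ from these and the clusters still to be opened.

Force 2, and call its cluster $V$. Then follow the tree in Figure 1.

```text
test 2.5 (V)
├─ new:   test -0.5 (H)
│         ├─ new:   leaf 1
│         └─ joins: leaf 2
└─ joins: test 1 (H)
          ├─ new:   test 3.5 (T)
          │         ├─ new:   leaf 3
          │         └─ joins: test 3 (V)
          │                   ├─ new:   leaf 4
          │                   └─ joins: test -0.5 (H)
          │                             ├─ new:   leaf 5
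          │                             └─ joins: leaf 6
          └─ joins: test 1.5 (V)
                    ├─ new:   test 3.5 (T)
                    │         ├─ new:   leaf 7
                    │         └─ joins: leaf 8
                    └─ joins: leaf 9
```

*Figure 1: The strategy between $H$ and $T$. Each test names the only cluster that reaches the point.*

At each leaf, Adversary presents the further points listed in Table 2. All are forced, except 0.8 and 1.9 at leaf 6. The only existing cluster that reaches either of these two is $\{1\}$, and it cannot take both. Hence the points $0.8,\ 1,\ 1.9$ occupy at least two clusters, which contain no other points.

| Leaf | Further points | Clusters of the middle part | Windows |
|---|---|---|---|
| 1 | none | {−0.5}, {0, 0.5}, {2}, {2.5}, {4.5} | ⟨−0.5, 2, 4⟩ |
| 2 | −0.8, 0.8 | {−0.8}, {−0.5, 0, 0.5}, {0.8}, {2}, {2.5} | ⟨−1, 0, 2⟩ |
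| 3 | none | {0, 0.5}, {1}, {2, 2.5}, {3.5}, {4.5} | ⟨0, 2, 3.5⟩ |
| 4 | none | {0, 0.5}, {1}, {2, 2.5}, {3}, {3.5, 4.5} | ⟨0, 2, 3.5⟩ |
| 5 | 3.2 | {−0.5}, {0, 0.5}, {1}, {2, 2.5, 3}, {3.2}, {3.5, 4.5} | ⟨−0.5, 1, 2.5⟩ |
| 6 | −0.8, 3.2, 0.8, 1.9 | {−0.8}, {−0.5, 0, 0.5}, {2, 2.5, 3}, {3.2}, {3.5, 4.5}, and at least two clusters on 0.8, 1, 1.9 | ⟨−1, 0, 1, 2.5⟩ |
| 7 | none | {0, 0.5, 1}, {1.5}, {2, 2.5}, {3.5}, {4.5} | ⟨0, 1.5, 3.5⟩ |
| 8 | −0.5, 3.2 | {−0.5}, {0, 0.5, 1}, {1.5}, {2, 2.5}, {3.2}, {3.5, 4.5} | ⟨−0.5, 1, 2.5⟩ |
| 9 | −0.5, 1.2, 3 | {−0.5}, {0, 0.5, 1}, {1.2}, {1.5, 2, 2.5}, {3} | ⟨−1, 0.5, 2⟩ |

*Table 2: The middle part at each leaf. Its windows cover all its points, except 4.5 at leaves 5, 6 and 8.*

**The left side.** We still have to account for $\{-4\}$, $\{-3\}$ and $\{-2,-1\}$.

- At leaves 2, 6 and 9, the middle part has the window $[-1,0]$, which covers $-1$. We give $\{-3\}$ and $\{-2,-1\}$ the single window $[-3,-2]$, for a score of 5. The tail $\{-4\}$ is still free, since every point presented after the prepared position is at least $-0.8$. Lemma 4 brings the score of this side to at least $5-4=1$.
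- At every other leaf, we give the three clusters the windows $\langle-4,-2\rangle$, for a score of $-4$.

**The right side.** The closed chain at 4.5 still has its guard $\{5.5\}$ and the window $[5.5,6.5]$.

- At leaves 1, 3, 4 and 7, the middle part already counts and covers $T$, and we do nothing.
- At leaves 5, 6 and 8, we have $T=\{3.5,4.5\}$. Lemma 3 adds a part of score $-9$ whose window covers 4.5.
- At leaves 2 and 9, the cluster $T=\{4.5\}$ has not been counted. No cluster to its left reaches beyond 4, so (F1) holds. Lemma 4 adds a part of score at least $-4$.

The moves on the two sides take place more than distance 1 apart and do not interfere. All points are now covered, and the scores are at least those in Table 3.

| Leaves | Type of middle part | Middle | Left | Right | Sum |
|---|---|---|---|---|---|
| 1, 3, 4, 7 | (5,3) | 1 | −4 | 0 | −3 |
| 2, 9 | (5,3) | 1 | 1 | −4 | −2 |
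| 5, 8 | (6,3) | 15 | −4 | −9 | 2 |
| 6 | (7,4) | 6 | 1 | −9 | −2 |

*Table 3: Scores outside the two blocks.*

Every sum is at least $-3$, as required. ∎

## 4 From the game to the lower bound

We now combine the two propositions and show that an additive constant does not help the algorithm.

**Theorem 1.** Adversary has a finite winning strategy for $\mathrm{UCG}(23/14)$ that presents only points of $[-20,20]$.

**Corollary 1.** No deterministic algorithm for Online Unit Clustering on the line is $c$-competitive for any $c<23/14$.

*Proof of Theorem 1.* Apply Proposition 1 and, if Adversary has not yet won, Proposition 2. The first uses points of $[-5.5,10.5]$ and leaves its free tail at 0 or 5. The second uses points within distance 14 of that tail. ∎

*Proof of Corollary 1.* Fix a deterministic algorithm and an integer $k\ge1$. Play the strategy of Theorem 1 successively $k$ times, translating the $j$-th play by $50j$. Points of different plays are at distance at least 10, so no online or offline cluster meets two plays. The strategy wins against every sequence of legal answers, whatever the earlier history.

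Let ALG be the total number of clusters that the algorithm opens. Summing over the plays gives
$$\mathrm{ALG}\ge\frac{23}{14}\,\mathrm{OPT}\qquad\text{and}\qquad \mathrm{OPT}\ge k.$$
For $c<23/14$, it follows that $\mathrm{ALG}-c\cdot\mathrm{OPT}\ge(23/14-c)\,k$. This exceeds any fixed constant when $k$ is large. ∎
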